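\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\str}{\mathfrak{R}}
\newcommand{\Rexp}{\mathfrak{R}_{\exp}}
\newcommand{\Ran}{\mathfrak{R}_{\mathrm{an}}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\title{O-Minimal Conjugacy of Linear Maps and Smooth Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

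\begin{document}
\maketitle

\begin{abstract}
The similarity problem asks when two linear maps differ only by a
non-linear change of coordinates. De Rham, and later Kuiper and Robbin,
conjectured that rotations which are conjugate by a homeomorphism are
linearly conjugate; Cappell and Shaneson refuted this. We solve the
similarity problem for homeomorphisms definable in any given o-minimal
expansion of the real field. The conjecture holds in this setting, and
arbitrary real matrices are classified by explicit conditions on their
Jordan forms. In particular, it is decidable whether two rational
matrices are conjugate by a semi-algebraic homeomorphism, and whether
they are conjugate in some o-minimal structure. We also prove a
subanalytic analogue of Naishul's theorem in all dimensions: a
subanalytic conjugacy between germs of smooth diffeomorphisms preserves
the arguments of all eigenvalues, and their moduli up to positive
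rational powers. No assumption on resonances is needed.
\end{abstract}

\section{Introduction}

We study the classification of discrete-time dynamical systems up to a
change of coordinates. Two matrices $A,B\in\RR^{d\times d}$ are
\emph{conjugate} by a homeomorphism $h$ of $\RR^d$ if
\begin{equation}\label{eq:conj}
  h(Ax)=B\,h(x)\qquad\text{for all }x\in\RR^d .
\end{equation}
The \emph{similarity problem} for a class of homeomorphisms is to
determine the pairs $A,B$ for which \eqref{eq:conj} has a solution in
that class. For diffeomorphisms, differentiating at the origin shows
that the Jordan form is a complete invariant.

The problem for arbitrary homeomorphisms has a long history. De Rham
raised it for rotations in 1935~\cite{dR36}. Reidemeister torsion shows
that rotations of a sphere which are smoothly conjugate are linearly
conjugate~\cite{dR64}, and the same holds for piecewise-linear
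equivalences of linear actions of finite groups~\cite{Rot78}. Kuiper
and Robbin~\cite{KR73} reduced the topological classification of all
linear maps to that of periodic ones, and conjectured that topological
and linear conjugacy agree for the latter. This is true for odd
periods~\cite{HP82,MR88}, but Cappell and Shaneson~\cite{CS81} showed
it to be false in general. The criteria eventually obtained by
Hambleton and Pedersen~\cite{HP05} involve surgery theory and the class
groups of cyclotomic fields. Linear flows, which behave more simply,
were classified by Kuiper~\cite{Kui75} and Ladis~\cite{Lad73}.

For a non-linear map with a fixed point, one asks instead what a
conjugacy remembers of the derivative. Naishul's theorem~\cite{Nai82}
states that the rotation angle at an indifferent fixed point of a
holomorphic or area-preserving germ of the plane is invariant under
orientation-preserving homeomorphisms; see also~\cite{GLP96,PM97}. The
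statement fails for general smooth germs, even polynomial ones
(Example~\ref{ex:spiral}). Its naive extension to higher dimensions
fails even for unitary maps, by complexifying the examples of Cappell
and Shaneson.

Between diffeomorphisms and arbitrary homeomorphisms, it is natural to
consider the changes of coordinates of tame geometry: semi-algebraic
ones, subanalytic ones, and more generally those definable in an
o-minimal structure. Such maps may be singular at the origin and along
whole subspaces, and need not be Lipschitz, so \eqref{eq:conj} cannot
be differentiated there. We have found no classification of linear maps
for any of these classes in the literature.

\paragraph{Main contributions.}
We solve the similarity problem in every o-minimal expansion $\str$ of
the real field (Theorem~\ref{thm:linear}). There are two cases. If
$\str$ does not define the exponential function, a definable conjugacy
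preserves all Jordan blocks of size at least two. It can only replace
the eigenvalue $\lambda\ne0$ of a block of size one by
$\lambda|\lambda|^{q-1}$, where $q>0$ and $t\mapsto t^q$ is definable.
If $\str$ defines the exponential function, the invariants are the
Jordan blocks whose eigenvalues have modulus $0$ or $1$, the arguments
of the other contracting eigenvalues, and the arguments of the
expanding ones. It follows that semi-algebraic conjugacy and o-minimal
conjugacy of rational matrices are both unconditionally decidable, and
that a conjugacy can be computed whenever one exists
(Theorem~\ref{thm:decide}).

Our second main result concerns germs of $C^\infty$ diffeomorphisms in
any dimension (Theorem~\ref{thm:germs}). If two such germs are
conjugate by a subanalytic homeomorphism, then their eigenvalues agree
up to substitutions $\lambda\mapsto\lambda|\lambda|^{q-1}$ with $q$ a
positive rational. This is the best possible conclusion about the
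eigenvalues. Roots of unity and all other resonances are allowed, and
the germs themselves need not be definable.

To illustrate the classification, consider the matrices
\[
 A_1=\begin{pmatrix}2&0\\0&2\end{pmatrix},\quad
 A_2=\begin{pmatrix}4&0\\0&4\end{pmatrix},\quad
 A_3=\begin{pmatrix}2&1\\0&2\end{pmatrix},\quad
 A_4=\begin{pmatrix}4&1\\0&4\end{pmatrix},\quad
 A_5=\begin{pmatrix}0&-2\\2&0\end{pmatrix}.
\]
All five are topologically conjugate. The first four are conjugate by
maps definable with exponentiation, whereas $A_5$ is not conjugate to
them in any o-minimal structure. Only $A_1$ and $A_2$ are
semi-algebraically conjugate. Thus a semi-algebraic map can square the
eigenvalue of $A_1$, but not that of $A_3$.

Both results rest on the following argument. A definable solution of
\eqref{eq:conj} intertwines much more than the powers of $A$ and $B$.
It also intertwines the compact groups generated by their rotational
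parts, together with certain one-parameter groups. The latter single
out linear subspaces that $h$ must respect, and Reidemeister torsion
recovers the rotation angles on each of these subspaces. For smooth
germs the extra symmetries exist only as formal power series. We
evaluate them in a non-archimedean o-minimal structure, where they
become definable maps.

Several ingredients come from earlier work. Almagor, Chistikov,
Ouaknine, and Worrell~\cite{ACOW22} combined density in a torus with
o-minimality to show that a definable set stable under a linear map
contains the tail of a continuous enlargement of each of its orbits. We
need a version of this principle for groups, which is close to the
description of definable linear groups by Peterzil, Pillay, and
Starchenko~\cite{PPS02}; we give a direct proof in
Section~\ref{sec:hull}. The torsion calculation in
Section~\ref{sec:rot} follows de Rham~\cite{dR64} and
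Milnor~\cite{Mil66}. Its conclusion is what one expects from the
piecewise-linear case and Shiota's o-minimal
Hauptvermutung~\cite{Shi14}, but we require it for germs over
non-archimedean fields and therefore prove it in that form. The
iterated cores of Section~\ref{sec:jordan} are adapted from Berger and
Wynne~\cite{BW20}; we add a polynomial weight, which detects the
moduli of eigenvalues. Finally, Hrushovski and Peterzil~\cite{HP07}
used, for a different purpose, the fact that formal solutions of a
conjugacy equation become definable over the Puiseux series.

\section{Preliminaries and Definitions}\label{sec:prelim}

An expansion of a real closed field $\FF$ is \emph{o-minimal} if each
definable subset of $\FF$ is a finite union of points and intervals.
Definable always means definable with parameters. We use the following
standard facts, for which see~\cite{vdD98}.
\begin{enumerate}
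\item A non-empty bounded definable subset of $\FF$ has a supremum.
Definable surjections have definable sections, definable maps are
continuous on the pieces of a finite definable partition, and definable
bijections preserve dimension.
\item Continuous definable maps send closed bounded sets to closed
bounded sets.
\item A closed bounded definable set has a definable triangulation in
which finitely many prescribed definable subsets are unions of open
simplices.
\item When $\FF=\RR$, a definable subgroup of $\GL_m(\RR)$ has finitely
many connected components. It is closed, because it has non-empty
interior in its closure.
\end{enumerate}
We also use o-minimal singular homology~\cite{EW08}. This theory is
defined on pairs of definable sets, satisfies the Eilenberg--Steenrod
axioms for definable maps and homotopies, and agrees naturally with
simplicial homology on pairs of finite simplicial complexes.

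Throughout, $\str$ is an o-minimal expansion of the real field. We call
$\str$ \emph{exponential} if it defines $x\mapsto e^x$ on $\RR$. By
Miller's dichotomy~\cite{Mil94}, it is otherwise \emph{polynomially
bounded}. The \emph{field of exponents} $\KK$ consists of the reals $q$
for which $t\mapsto t^q$ is definable on $(0,\infty)$. We write $\Rexp$
for the real field with exponentiation and $\Ran$ for the real field
with restricted analytic functions. Compact subanalytic sets are
definable in $\Ran$. Both $\Ran$ and the pure real field are
polynomially bounded with $\KK=\QQ$~\cite{DM96}.

Jordan blocks are always taken over $\CC$, and eigenvalues are counted
with algebraic multiplicity. We write a non-zero eigenvalue as
$\omega e^{\ell}$, with $|\omega|=1$ and $\ell\in\RR$. A block of size
$k$ with this eigenvalue has \emph{type} $(\omega,\ell,k)$. The numbers
$\omega e^\ell$ and $\omega'e^{\ell'}$ are \emph{$\KK$-associated} if
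$\omega'=\omega$ and $\ell'=q\ell$ for some positive $q\in\KK$. The
number $0$ is associated only with itself. Two finite multisets are
$\KK$-associated if some bijection between them pairs $\KK$-associated
numbers.

\begin{definition}\label{def:data}
Matrices $A,B\in\RR^{d\times d}$ have the same \emph{Jordan data over
$\str$} if the appropriate condition below holds.
\begin{enumerate}
\item[(a)] For $\str$ polynomially bounded: $A$ and $B$ have the same
Jordan blocks of size at least two, and the multisets of eigenvalues of
their blocks of size one are $\KK$-associated.
\item[(b)] For $\str$ exponential: $A$ and $B$ have the same Jordan
blocks with eigenvalues of modulus $0$ or $1$, and the multisets of
their other eigenvalues are $\RR$-associated.
\end{enumerate}
\end{definition}

A \emph{weight} is a $\KK$-linear map $\phi\colon\RR\to\KK$. We shall
recover the moduli of eigenvalues from weights by means of the next
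lemma.

\begin{lemma}\label{lem:count}
Let $\kappa\ge0$ be an integer. Suppose that two finite multisets of
reals have equally many elements in every finite intersection of sets
$\{\ell\mid\phi(\ell)\ge-\kappa\}$, with $\phi$ a weight, including the
empty intersection $\RR$. If $\kappa>0$, the multisets are equal. If
$\kappa=0$, they agree up to multiplying each element by a positive
member of $\KK$.
\end{lemma}

\begin{proof}
By inclusion--exclusion, the counts agree on every finite Boolean
combination of these sets. It therefore suffices to separate any two
inequivalent reals $\ell,\ell'$ by one of the sets. We may assume
$|\ell|\ge|\ell'|$, so that $\ell\ne0$. Choose a weight with
$\phi(\ell)=-1$, and with $\phi(\ell')=0$ in case
$\ell'\notin\KK\ell$. If $\kappa=0$ and $\ell'$ is not a positive
$\KK$-multiple of $\ell$, then $\phi(\ell')\ge0$, as required. If
$\kappa>0$ and $\ell'\ne\ell$, then $\phi(\ell')>-1$, and we multiply
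$\phi$ by a rational slightly greater than $\kappa$.
\end{proof}

\section{From a Matrix to its Hull}\label{sec:hull}

Every $g\in\GL_m(\RR)$ is uniquely a product $g=EHU$ of commuting real
matrices, where $E$ is semisimple with eigenvalues of modulus one, $H$
is diagonalisable with positive eigenvalues, and $U$ is unipotent. We
attach three families of matrices to $g$:
\begin{enumerate}
\item the closure $\TT$ of $\{E^n\mid n\in\ZZ\}$, which is a compact
linear group and hence real algebraic;
\item the real powers $U^t$ and $(HU)^t=H^tU^t$;
\item for a weight $\phi$ and $t>0$, the matrix $D_\phi(t)$ acting on
the $e^\ell$-eigenspace of $H$ as the scalar $t^{\phi(\ell)}$.
\end{enumerate}

\begin{definition}
If $\str$ is exponential, the \emph{hull} of $g$ is the group generated
by $\TT$ and all $(HU)^t$. Otherwise it is the group generated by
$\TT$, all $U^t$, and all $D_\phi(t)$.
\end{definition}

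\begin{theorem}\label{thm:hull}
A definable subgroup $G\subseteq\GL_m(\RR)$ contains the hull of each
of its elements.
\end{theorem}

\begin{proof}
Let $g=EHU\in G$, and let $e^{\ell_1},\dots,e^{\ell_p}$ be the distinct
eigenvalues of $H$. For $s\in\RR_{>0}^p$, let $D(s)$ act on the $j$th
eigenspace as the scalar $s_j$. The matrices $D(s)U^u$, with $u\in\RR$,
form a semi-algebraic group $M$. The coordinates
$\log s_1,\dots,\log s_p,u$ identify $M$ with a vector space; we omit
$u$ if $U=I$. Every definable subgroup of $M$ is closed and has
finitely many components, so it is a linear subspace.

The groups $\TT$ and $M$ commute and intersect trivially. Thus $\TT M$
is semi-algebraically isomorphic to $\TT\times M$, and we may replace
$G$ by $G\cap\TT M$. The projection of $G$ to $\TT$ is definable and
contains $E$, so it is all of $\TT$. Let $M_1$ be the projection of $G$
to $M$, and put $M_0=G\cap M$. Goursat's lemma gives an isomorphism of
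abstract groups
\[
  \TT/(G\cap\TT)\;\cong\;M_1/M_0 .
\]
The left side is a compact Lie group and the right side is
torsion-free. Both are therefore trivial. Hence $\TT\subseteq G$ and
$HU\in M_0$. Since $M_0$ is a linear subspace, it contains all
$(HU)^t$.

Now suppose that $\str$ is not exponential. Choose
$J\subseteq\{1,\dots,p\}$ so that the functions $\log s_i$, $i\in J$,
form a basis for the span of $\log s_1,\dots,\log s_p$ on $M_0$. On
$M_0$ we then have relations
\begin{equation}\label{eq:rel}
  \log s_j=\sum_{i\in J}r_{ji}\log s_i\qquad(1\le j\le p).
\end{equation}
As $M_0$ projects onto $\RR_{>0}^J$, the monomials
$\prod_{i\in J}s_i^{r_{ji}}$ are definable, and so $r_{ji}\in\KK$. If
$U\ne I$, then $u$ is not a linear combination of the $\log s_i$ on
$M_0$. Indeed, such a combination would be non-zero because $u(HU)=1$,
and would make the logarithm definable. Consequently $M_0$ is cut out
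in $M$ by \eqref{eq:rel} alone, and it contains all $U^t$. Finally,
evaluating \eqref{eq:rel} at $HU$ and applying a weight gives
$\phi(\ell_j)=\sum_ir_{ji}\phi(\ell_i)$. Thus $D_\phi(t)\in M_0$.
\end{proof}

\section{Constructing Conjugacies from Jordan Data}\label{sec:construct}

We first treat the easier direction of the classification.

\begin{theorem}\label{thm:suff}
Matrices with the same Jordan data over $\str$ are conjugate by an
$\str$-definable homeomorphism.
\end{theorem}

\begin{proof}
Put the matrices in real Jordan form, viewing a pair of
complex-conjugate blocks as a single block acting on $\CC^k$, with
eigenvalue in the upper half-plane. Associated numbers have the same
argument, so it suffices to work one such block at a time.

For positive $q\in\KK$, the map $z\mapsto z|z|^{q-1}$, extended by
$0\mapsto0$, is a definable homeomorphism of $\RR$ and of $\CC$. It
conjugates multiplication by $\omega e^\ell$ to multiplication by
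$\omega e^{q\ell}$. This settles the polynomially bounded case.

In the exponential case it remains to conjugate a block of type
$(\omega,\ell,k)$, with $\ell\ne0$, to the scalar matrix
$\omega e^\ell I$. Write the block as $\omega e^{L}$, where
$L=\ell I+N$ and $N$ is nilpotent. After rescaling the basis we have
$\|N\|<|\ell|$ for the Euclidean operator norm. For a unit vector $v$,
the derivative of $t\mapsto\log\|e^{tL}v\|$ differs from $\ell$ by at
most $\|N\|$. Hence $(t,v)\mapsto e^{tL}v$ is a homeomorphism from the
product of $\RR$ and the unit sphere onto the complement of the origin,
and $e^{tL}v\to0$ exactly when $t\ell\to-\infty$. The formulas
\[
  h(e^{tL}v)=e^{t\ell}v,\qquad h(0)=0
\]
thus give a homeomorphism definable in $\Rexp$. Since
$\omega e^Le^{tL}v=e^{(t+1)L}(\omega v)$, it is the required conjugacy.
\end{proof}

\section{Definable Conjugacies Must Preserve Rotations}\label{sec:rot}

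In this section we work in an o-minimal expansion of an arbitrary real
closed field $\FF\supseteq\RR$. For a real vector space $V$ we write
$V_\FF=V\otimes_\RR\FF$.

\begin{theorem}\label{thm:rot}
Let $V,W$ be finite-dimensional real representations of a compact Lie
group. Suppose that a germ of a definable homeomorphism
$h\colon(V_\FF,0)\to(W_\FF,0)$ commutes with each element of the group.
Then $V$ and $W$ are isomorphic.
\end{theorem}

Characters are continuous and elements of finite order are dense. It is
therefore enough to treat a cyclic group $C$ of finite order $n$, which
we now fix. We attach a torsion to the origin of a triangulated set,
show that it is unchanged by refinement, and compute it for a
representation.

A \emph{based complex} is a finite chain complex $L$ of finitely
generated free abelian groups, with an action of $C$ that permutes a
given basis up to sign and sends no basis element to its negative. For
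a character $\chi\colon C\to\CC^\times$, let $L^\chi$ be the quotient
of $L\otimes\CC$ by the relations $cx=\chi(c)x$. It has a basis with
one element for each orbit whose stabiliser lies in $\ker\chi$. This
basis is unique up to order and multiplication by roots of unity. If
$L^\chi$ is acyclic, the absolute value $\tau_\chi(L)>0$ of its
Reidemeister torsion is therefore well defined.

We use three properties of torsion~\cite[\S3]{Mil66}. It is
multiplicative in short exact sequences of acyclic complexes with
compatible bases. A shift of one degree inverts it. With a suitable
convention, a complex concentrated in degrees $2$ and $1$, with
differential $\partial$, has torsion $|\det\partial|$.

Call a based complex \emph{elementary} if it is a direct sum of
complexes $\ZZ[C/C']\otimes D$, where $C'$ is a subgroup and $D$ is an
acyclic based complex with trivial action. The $\chi$-part of such a
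summand is $0$ or $D\otimes\CC$. As the torsion of $D$ is a unit of
$\ZZ$, elementary complexes have $\tau_\chi=1$. Call an equivariant
chain map $L\to L'$ \emph{simple} if its mapping cone has a finite
filtration by invariant subcomplexes, spanned by basis elements, with
elementary quotients. In that case, if one of $L^\chi,L'^\chi$ is
acyclic then so is the other, and $\tau_\chi(L)=\tau_\chi(L')$.

Let $X\subseteq V_\FF$ be a closed bounded invariant definable set
containing $0$. A \emph{$C$-triangulation} of $X$ is a definable
triangulation $\Sigma$, with $0$ as a vertex, on which $C$ acts
simplicially and in which the stabiliser of each simplex fixes it
pointwise. For a subcomplex $\Delta$, let $\Delta^-$ consist of its
simplices not containing $0$. The \emph{local complex} of $\Delta$ is
the quotient of simplicial chain complexes
\[
  L(\Delta)=C_*(\Delta)/C_*(\Delta^-).
\]
In particular, $L(\Sigma)$ is a based complex. The following two lemmas
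are proved in Sections~\ref{sec:triang} and~\ref{sec:refine}.

\begin{lemma}\label{lem:triang}
Given finitely many invariant definable subsets of $X$, there is a
$C$-triangulation of $X$ in which each of them is a union of open
simplices.
\end{lemma}

\begin{lemma}\label{lem:refine}
Let $\Sigma,\Sigma'$ be $C$-triangulations of $X$ such that every open
simplex of $\Sigma'$ lies in an open simplex of $\Sigma$. Then there is
a simple map $L(\Sigma)\to L(\Sigma')$.
\end{lemma}

Suppose now that $V$ is a complex representation, written as a sum of
lines on which $C$ acts by characters $\psi$. In each line take the
polygon whose vertices are the $3n$th roots of unity. The convex hull
of these polygons is a polytope with $0$ in its interior. It has a
$C$-triangulation as the cone over the join of their boundaries. We
denote its local complex by $L(V)$. This is the tensor product of the
complexes $L(\psi)$, where $L(\psi)$ has $\ZZ$ in degree $0$, the
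vertices of the polygon in degree $1$, and its edges in degree $2$. The
homology of $L(V)$ is a single copy of $\ZZ$ in degree $\dim_\RR V$,
generated by an invariant cycle $z_V$. Thus
$\tau_\chi(V):=\tau_\chi(L(V))$ is defined for every $\chi\ne1$.

\begin{lemma}\label{lem:compute}
Let $\psi$ be a faithful character, and let $c_\psi\in C$ satisfy
$\psi(c_\psi)=e^{2\pi i/n}$. For every $\chi\ne1$ we have
$\tau_\chi(V\oplus\psi)=\tau_\chi(V)\,|1-\chi(c_\psi)|$.
\end{lemma}

The arithmetic input is the following classical result.

\begin{theorem}[Franz~\cite{Fra35}; see also~\cite{Coh73}]
\label{thm:franz}
Let $a_j$, for $j\in(\ZZ/n)^\times$, be integers with $a_j=a_{-j}$ and
$\sum_ja_j=0$. If $\prod_j(1-\zeta^j)^{a_j}=1$ for every $n$th root of
unity $\zeta\ne1$, then all $a_j$ vanish.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:triang}}\label{sec:triang}

A finite set of generators for the invariant real polynomials gives a
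map $\pi$ on $V_\FF$ whose fibres are the $C$-orbits. Put $Y=\pi(X)$
and choose a definable section $s\colon Y\to X$. Triangulate $Y$
compatibly with $\pi(0)$ and the images of the given sets. We may
require that, on each open simplex $\sigma$, the map $s$ is continuous
and the stabiliser of $s(y)$ is a fixed subgroup $C_\sigma$.

We show that $s|_\sigma$ extends continuously to $\overline\sigma$. Let
$y\in\overline\sigma$, and take small disjoint open balls around the
points of $\pi^{-1}(y)$. The image of the part of $X$ outside these
balls is closed and misses $y$. Hence $s$ maps the intersection of
$\sigma$ with a sufficiently small ball around $y$ into their union.
That intersection is convex, so it is mapped into just one of them. As
the balls were arbitrarily small, $s|_\sigma$ has a limit at $y$. These
limits define a continuous definable section $s_\sigma$ over
$\overline\sigma$.

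At each point of an open face $\rho$ of $\sigma$, the section
$s_\sigma$ agrees with exactly one of the sections $c\,s|_\rho$, where
$c\in C/C_\rho$. The sets of agreement are definable and closed in
$\rho$, so one of them is all of $\rho$. The sets $c\,s(\sigma)$
therefore partition $X$ into cells. The closure of each cell is a union
of cells, mapped by $\pi$ homeomorphically and face by face onto a
closed simplex. Lifting the barycentric subdivision of $Y$ identifies
$X$ with the order complex of the poset of cells. An element of $C$
that preserves a chain of cells preserves each cell in it, as their
dimensions differ. We thus obtain the required $C$-triangulation.\qed

\subsection{Proof of Lemma~\ref{lem:refine}}\label{sec:refine}

For a subcomplex $\Delta$ of $\Sigma$, let $\Delta'$ be the subcomplex
of $\Sigma'$ with the same underlying set. O-minimal homology gives
natural isomorphisms
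$H_*(\Delta_1,\Delta_2)\cong H_*(\Delta_1',\Delta_2')$. Applying them
to the skeleta $\Sigma^i$, we get maps
\[
  C_i(\Sigma)=H_i(\Sigma^i,\Sigma^{i-1})
  \cong H_i\bigl((\Sigma^i)',(\Sigma^{i-1})'\bigr)
  \subseteq C_i(\Sigma').
\]
By naturality these form an equivariant chain map, which sends
$C_*(\Delta)$ into $C_*(\Delta')$ for every $\Delta$. By construction
it induces an isomorphism on the homology of each simplex relative to
its boundary. The five lemma then shows that it is a quasi-isomorphism
on every $\Delta$.

We have $(\Delta^-)'\subseteq(\Delta')^-$. The underlying sets of both
are definable deformation retracts of $|\Delta|\setminus\{0\}$, so this
inclusion induces an isomorphism in homology. Consequently we obtain
quasi-isomorphisms $L(\Delta)\to L(\Delta')$ for all $\Delta$.

Filter the mapping cone of $L(\Sigma)\to L(\Sigma')$ by the skeleta of
$\Sigma$. The $i$th quotient is the direct sum, over the $i$-simplices
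$\sigma$, of the mapping cones $D_\sigma$ of
\[
  L(\overline\sigma)/L(\partial\sigma)\longrightarrow
  L(\overline\sigma\,')/L((\partial\sigma)').
\]
Each $D_\sigma$ is acyclic. The group $C$ permutes these summands, and
the stabiliser of $\sigma$ acts trivially on $D_\sigma$ because it
fixes $\sigma$ pointwise. The quotients are therefore elementary.\qed

\subsection{Proof of Lemma~\ref{lem:compute}}

Let $P=L(\psi)/\ZZ$. As a $\ZZ[C]$-module, $P$ is free on three
consecutive vertices $v_0,v_1,v_2$ and three edges, with boundaries
$v_1-v_0$, $v_2-v_1$, and $c_\psi v_0-v_2$. Since $c_\psi$ generates
$C$, the complex $P^\chi$ is acyclic, and
$\tau_\chi(P)=|1-\chi(c_\psi)|$. There is a short exact sequence of
based complexes
\[
  0\to L(V)\to L(V\oplus\psi)\to L(V)\otimes P\to0 .
\]
It remains to see that $\tau_\chi(L(V)\otimes P)=\tau_\chi(P)$.

Shift $P$ by the even number $\dim_\RR V$ and map it to $L(V)\otimes P$
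by $p\mapsto z_V\otimes p$. Filter the mapping cone by the degree in
$P$. Up to shifts, the quotients are sums of copies of
$D\otimes\ZZ[C]$ with the diagonal action, where $D$ is the acyclic
mapping cone of $\ZZ z_V\to L(V)$. The substitution
$x\otimes c\mapsto c^{-1}x\otimes c$ preserves the basis up to sign and
turns the diagonal action into the action on the second factor alone.
Hence the quotients are elementary and the map is simple.\qed

\subsection{Proof of Theorem~\ref{thm:rot}}

We argue by induction on $n$. Since $\dim V=\dim W$, the case $n=1$ is
clear. Let $n>1$. For each non-trivial subgroup $C'$, the germ $h$
restricts to the fixed subspaces of $C'$. By induction these are
isomorphic representations of $C/C'$.

Replace $V,W$ by their complexifications and $h$ by $h\times h$. By the
previous paragraph, each non-faithful character has the same
multiplicity in $V$ as in $W$. Fix a generator $c$ of $C$. For
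$j\in(\ZZ/n)^\times$, consider the faithful character $\psi$ with
$c_\psi=c^j$, and let $a_j$ be its multiplicity in $V$ minus its
multiplicity in $W$. Then $\sum_ja_j=0$. Moreover $a_j=a_{-j}$, because
both representations are complexifications.

Let $X\subseteq V_\FF$ and $Y\subseteq W_\FF$ be the polytopes
described above. Scale them by positive elements of $\FF$ so that $h$
is defined and equivariant on $X$, and $Y\subseteq h(X)$. By
Lemma~\ref{lem:triang}, there is a $C$-triangulation $\Sigma'$ of $X$
compatible with the skeleta of $X$ and with the preimages of the
skeleta of $Y$. Open simplices are definably connected, so $\Sigma'$
refines the triangulation of $X$. Likewise, its restriction to
$h^{-1}(Y)$ refines the triangulation pulled back from $Y$. This
restriction has the same local complex as $\Sigma'$, since $h^{-1}(Y)$
is a neighbourhood of $0$. Lemma~\ref{lem:refine} now gives
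$\tau_\chi(V)=\tau_\chi(W)$ for all $\chi\ne1$.

We apply Lemma~\ref{lem:compute} repeatedly and cancel the torsion of
the common non-faithful part. This yields
$\prod_j|1-\zeta^j|^{a_j}=1$ for every $n$th root of unity $\zeta\ne1$.
Squaring and using $a_j=a_{-j}$, we obtain
$\prod_j(1-\zeta^j)^{2a_j}=1$. By Theorem~\ref{thm:franz}, all $a_j$
vanish.\qed

\section{Definable Conjugacies Must Preserve Jordan Data}
\label{sec:jordan}

We return to the structure $\str$ and prove the converse of
Theorem~\ref{thm:suff}.

\begin{theorem}\label{thm:nec}
Matrices that are conjugate by an $\str$-definable homeomorphism have
the same Jordan data over $\str$.
\end{theorem}

In order to use Theorem~\ref{thm:rot}, we need linear subspaces that a
conjugacy must respect. Let $a=(a(t))_{t\ge1}$ be a family of linear
maps preserving a subspace $X$. Its two \emph{cores} in $X$ are the
subspaces
\begin{align*}
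  P^1(a,X)&=\{x\mid\text{there are $x_t\in X$ with $x_t\to x$ and
     $a(t)x_t=O(1)$}\},\\
  P^0(a,X)&=\{x\mid\text{there are $x_t\in X$ with $x_t\to x$ and
     $a(t)x_t\to0$}\},
\end{align*}
where $t\to\infty$. Taking cores commutes with direct sums, and hence
with complexification. If a homeomorphism $h$ of $\RR^d$ fixes $0$,
maps $X$ onto a subspace $Y$, and satisfies $h\circ a(t)=b(t)\circ h$,
then it maps $P^i(a,X)$ onto $P^i(b,Y)$ for $i=0,1$.

\begin{lemma}\label{lem:core}
Let $X$ have basis $e_0,\dots,e_{k-1}$, and define $N$ by $Ne_0=0$ and
$Ne_j=e_{j-1}$. For $w\in\RR$ and $a(t)=t^{-w}e^{tN}$, we have
\[
  P^1(a,X)=\langle e_j\mid 2j-k+1\le w\rangle,\qquad
  P^0(a,X)=\langle e_j\mid 2j-k+1<w\rangle .
\]
\end{lemma}

\begin{proof}
Identify $e_j$ with the polynomial $s^j/j!$. The coordinates of a
polynomial $p$ are then the values $p^{(j)}(0)$, and those of $e^{tN}p$
are the values $p^{(j)}(t)$.

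The polynomials $p_t(s)=s^j(1-s/t)^{k-1-j}/j!$ converge to $e_j$. The
value $p_t^{(i)}(t)$ is a constant multiple of $t^{j-i}$, and it
vanishes for $i<k-1-j$. Hence $e^{tN}p_t=O(t^{2j-k+1})$. This proves
both inclusions $\supseteq$.

Conversely, suppose that $p_t\to p$ and $e^{tN}p_t=O(t^w)$, and put
$q_t(s)=p_t(ts)$. A polynomial of degree less than $k$ is determined
linearly by its derivatives of order less than $j$ at $0$ and of order
less than $k-j$ at $1$. For $q_t$, the former are $O(t^{j-1})$ and the
latter are $O(t^{w+k-1-j})$. Therefore
\[
  p_t^{(j)}(0)=t^{-j}q_t^{(j)}(0)=O(t^{-1})+O(t^{w+k-1-2j}),
\]
and $p^{(j)}(0)=0$ whenever $2j-k+1>w$. If $e^{tN}p_t=o(t^w)$, the last
$O$ becomes $o$, and the conclusion also holds when $2j-k+1=w$.
\end{proof}

For $w=0$, the core $P^i$ is spanned by the first
$\lfloor(k+i)/2\rfloor$ basis vectors, and the lemma applies to it in
turn. This allows us to select blocks by their size.

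\begin{lemma}\label{lem:iterate}
For $1\le m\le d+1$ there is a finite composition of the operations
$X\mapsto P^i(e^{tN},X)$, depending only on $d$ and $m$, with the
following effect. It sends a block of size $k\le d$ to
$\langle e_0\rangle$ if $k\ge m$, and to $0$ otherwise.
\end{lemma}

\begin{proof}
Choose $r$ with $2^r>d$, and write $2^r-m=\sum_{\nu<r}i_\nu2^\nu$ in
binary. Applying $P^{i_0},\dots,P^{i_{r-1}}$ in this order leaves the
first $\lfloor(k+2^r-m)/2^r\rfloor$ basis vectors. This number is $1$
if $k\ge m$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $h$ be a definable solution of \eqref{eq:conj}. The point $h(0)$ is
fixed by $B$, so after subtracting it we have $h(0)=0$. Since $h$ maps
the image of $A^j$ onto that of $B^j$, these matrices have the same
rank for every $j$. Thus $A$ and $B$ have the same nilpotent blocks.
Restricting to the images of $A^d$ and $B^d$, we may assume that both
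are invertible.

The group
\[
  G=\{a\oplus b\mid a,b\in\GL_d(\RR),\ h\circ a=b\circ h\}
\]
is definable and contains $A\oplus B=EHU$. By Theorem~\ref{thm:hull} it
contains the hull of $A\oplus B$. We use the same letter for an element
of the hull and for its restriction to either summand. Elements of
$\TT$ act as scalars on each complex Jordan block, and on each block we
choose a basis in which $N=\log U$ has the form of
Lemma~\ref{lem:core}.

Every subspace constructed below is spanned, after complexification, by
some of these basis vectors, and so is $\TT$-invariant. It is mapped by
$h$ onto the subspace constructed in the same way from $B$. By
Theorem~\ref{thm:rot}, each number $\omega$ has the same multiplicity
as an eigenvalue of $E$ on the two subspaces.

\emph{The exponential case.} Apply this observation to the subspaces
$\{x\mid A^nx\to0\}$ and $\{x\mid A^{-n}x\to0\}$. It shows that the
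eigenvalues of $A$ and $B$ off the unit circle are $\RR$-associated.

Next apply the composition of Lemma~\ref{lem:iterate} to the whole
space, using the family $(HU)^t$. On a block with $\ell<0$ both cores
are the entire block, and on a block with $\ell>0$ both are zero. On a
block with $\ell=0$ the family is $e^{tN}$. Intersect the result with
the fixed space of $HU$. What remains is spanned by the eigenvectors of
the blocks with $\ell=0$ and $k\ge m$. Hence, for all $\omega$ and $m$,
the matrices $A$ and $B$ have equally many blocks with eigenvalue
$\omega$ and size at least $m$. This proves condition~(b) of
Definition~\ref{def:data}.

\emph{The polynomially bounded case.} Now $G$ contains the family
$U^t$. Lemma~\ref{lem:iterate} produces the span $X_m$ of the
eigenvectors of all blocks of size at least $m$. For each weight $\phi$
we also have the core
\[
  Z_\phi=P^1\bigl(D_\phi(t)^{-1}U^t,\ \RR^d\bigr).
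\]
By Lemma~\ref{lem:core}, it contains the eigenvector of a block of type
$(\omega,\ell,k)$ exactly when $\phi(\ell)\ge1-k$. Thus
$X_m\cap Z_{\phi_1}\cap\dots\cap Z_{\phi_r}$ is spanned by the
eigenvectors of the blocks satisfying
\[
  k\ge m\qquad\text{and}\qquad\phi_i(\ell)\ge1-k\quad(1\le i\le r).
\]
Fix $\omega$ and $k$, and subtract the multiplicity of $\omega$ for
$m=k+1$ from that for $m=k$. It follows that the two multisets of
numbers $\ell$, taken over the blocks of type $(\omega,\ell,k)$ of $A$
and of $B$, satisfy the hypothesis of Lemma~\ref{lem:count} with
$\kappa=k-1$. They are equal if $k\ge2$, and agree up to positive
$\KK$-multiples if $k=1$. This is condition~(a).
\end{proof}

\section{Classifying Systems up to Definable Conjugacy}

We can now state and prove the main results, first for linear maps and
then for smooth germs.

\subsection{Classification and decidability for linear maps.}

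Theorems~\ref{thm:suff} and~\ref{thm:nec} together solve the similarity
problem.

\begin{theorem}\label{thm:linear}
Let $\str$ be an o-minimal expansion of the real field. Two matrices in
$\RR^{d\times d}$ are conjugate by an $\str$-definable homeomorphism if
and only if they have the same Jordan data over $\str$.
\end{theorem}

Condition~(a) of Definition~\ref{def:data} implies condition~(b). So
matrices that are conjugate in some o-minimal structure are already
conjugate in $\Rexp$. Similarly, matrices that are conjugate in $\Ran$
are semi-algebraically conjugate.

\begin{theorem}\label{thm:decide}
Given matrices $A,B$ with real algebraic entries, one can decide
whether they are conjugate by a semi-algebraic homeomorphism, and
whether they are conjugate by a homeomorphism definable in some
o-minimal expansion of the real field. When they are, one can compute a
formula defining a conjugacy, in the real field or in $\Rexp$
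respectively.
\end{theorem}

\begin{proof}
The Jordan forms and the associated changes of basis can be computed
over the algebraic numbers. Non-zero numbers $\lambda,\mu$ are
$\RR$-associated if and only if $\lambda/|\lambda|=\mu/|\mu|$ and the
numbers $|\lambda|-1$ and $|\mu|-1$ have the same sign. They are
$\QQ$-associated if and only if, in addition, $|\lambda|^p=|\mu|^q$ for
some positive integers $p,q$. The latter is decidable, because Masser's
bound~\cite{Mas88} lets one compute a basis for the multiplicative
relations among given non-zero algebraic numbers. We can thus test both
conditions of Definition~\ref{def:data}. The maps in the proof of
Theorem~\ref{thm:suff} are explicit. In the first case they involve
only algebraic constants and rational exponents. In the second they
also involve logarithms of positive algebraic numbers, which are
definable in $\Rexp$ without parameters.
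\end{proof}

\subsection{Eigenvalues of subanalytically conjugate smooth germs.}

A germ of a homeomorphism of $(\RR^d,0)$ is \emph{subanalytic} if its
graph is subanalytic near the origin.

\begin{theorem}\label{thm:germs}
Let $f,g$ be germs of $C^\infty$ diffeomorphisms of $(\RR^d,0)$, and
suppose that $h\circ f=g\circ h$ for a germ $h$ of a subanalytic
homeomorphism. Then the multisets of eigenvalues of $Df(0)$ and $Dg(0)$
are $\QQ$-associated. In particular, their eigenvalues of modulus one
coincide, with multiplicities.
\end{theorem}

By Theorem~\ref{thm:suff}, any two $\QQ$-associated spectra are
realised by semi-algebraically conjugate linear maps. So the conclusion
about eigenvalues cannot be improved. The next example shows that the
hypothesis on $h$ is needed, and that Jordan blocks are no longer
preserved.

\begin{example}\label{ex:spiral}
The germs $f_\theta(z)=e^{i\theta}z(1-|z|^2)$ of $(\CC,0)$ are all
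topologically conjugate. Indeed, choose a continuous function $\eta$,
defined for small $r>0$, with $\eta(r-r^3)=\eta(r)+1$. Then
$z\mapsto ze^{i\theta\eta(|z|)}$ conjugates $f_0$ to $f_\theta$.

The map $(x,y)\mapsto(2x,8y+x^3)$ has diagonal derivative at the
origin. The semi-algebraic homeomorphism $(x,y)\mapsto(x^3,y)$
conjugates it to the Jordan block $(x,y)\mapsto(8x,8y+x)$.
\end{example}

The proof of Theorem~\ref{thm:germs} uses a non-archimedean structure.
Let $\FF$ be the completion of the field of real Puiseux series in a
positive infinitesimal $\varepsilon$, and let $\mm$ be its set of
infinitesimals. The value group of $\FF$ is $\QQ$, so $x^r\to0$ in
$\FF$ for every $x\in\mm$. Every formal series in
$\RR[[x_1,\dots,x_m]]$ therefore converges on $\mm^m$.

\begin{theorem}[Cluckers, Lipshitz, and Robinson~\cite{CLR08},
extending~\cite{LR06}]\label{thm:clr}
The field $\FF$ has an o-minimal expansion that defines the natural
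extensions of all restricted analytic functions, as well as the
restriction to $[-\varepsilon,\varepsilon]^m$ of every real formal
power series in $m$ variables.
\end{theorem}

With the restricted analytic functions alone, $\FF$ is an elementary
extension of $\Ran$~\cite{DMM94,CLR08}. We write $\Gamma_\FF$ for the
extension to $\FF$ of an $\Ran$-definable set or map $\Gamma$.

Real formal diffeomorphisms act on $\mm^m$ by homeomorphisms,
compatibly with composition. If $\Theta_r$ is the truncation to degree
$r$ of such a formal map $\Theta$, then
\begin{equation}\label{eq:trunc}
  \|\Theta(z)-\Theta_r(z)\|\le c_r\|z\|^{r+1}\qquad(z\in\mm^m)
\end{equation}
for some real constant $c_r$.

From now on hulls and weights refer to $\str=\Ran$, so that $\KK=\QQ$.
Write $Df(0)\oplus Dg(0)=EHU$. By the Poincar\'e--Dulac
theorem~\cite[Chapter~5]{Arn88}, there are real formal diffeomorphisms
$\alpha,\beta$, tangent to the identity, with the following property.
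For $\gamma=\alpha\times\beta$, the formal map
\[
  \Phi=\gamma^{-1}\circ(f\times g)\circ\gamma
\]
commutes with $EH$.\footnote{Here $f$ and $g$ stand for their Taylor
series. The usual proof works over $\RR$. If $S$ is the semisimple part
of the linear part $A$, then in each degree the image of
$\mathrm{Ad}_S-I$ is a real complement to the maps commuting with $S$,
and $\mathrm{Ad}_A-I$ is invertible on it.}

Since $h$ and $h^{-1}$ are continuous at $0$, the map $h_\FF$ is a
homeomorphism of $\mm^d$. Hence so is
\[
  \tilde h=\beta^{-1}\circ h_\FF\circ\alpha .
\]
On sufficiently small boxes around $0$, both $\tilde h$ and its inverse
are definable in the structure of Theorem~\ref{thm:clr}. We establish
two claims about $\tilde h$.

\begin{claim}\label{clm:equiv}
If $a\oplus b$ belongs to $\TT$, or equals $D_\phi(t)$ for a weight
$\phi$ and a real $t>0$, then $\tilde h\circ a=b\circ\tilde h$ on
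$\mm^d$.
\end{claim}

For a weight $\phi$, let $V_\phi$ be the sum of the
$e^\ell$-eigenspaces of $H$ with $\phi(\ell)\ge0$ in the first summand
$\RR^d$. Define $W_\phi$ likewise in the second summand.

\begin{claim}\label{clm:stable}
The map $\tilde h$ sends the germ of $(V_\phi)_\FF$ at $0$ onto the
germ of $(W_\phi)_\FF$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:equiv}]
Let $\Gamma\subseteq\RR^{2d}$ be the graph of $h$ over a small closed
ball. It is compact and definable in $\Ran$. For $r\ge1$, let $J_r$ be
the group of $r$-jets of diffeomorphisms of $(\RR^{2d},0)$, represented
by polynomial maps. The action $p\mapsto p\circ\Theta^{-1}$ on
polynomials modulo terms of degree greater than $r$ identifies $J_r$
with a real algebraic matrix group. Put
\[
  S_r=\bigl\{\Theta\in J_r\bigm|
  \dist(\Theta(z),\Gamma)=O(\|z\|^{r+1})
  \text{ as $z\to0$ in }\Gamma\bigr\}.
\]
This set is definable in $\Ran$. It is also closed under composition.
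Indeed, for $\Theta,\Theta'\in S_r$ and $z\in\Gamma$, we have
$\Theta'(z)=z'+O(\|z\|^{r+1})$ with $z'\in\Gamma$ and
$\|z'\|=O(\|z\|)$. Hence
$\Theta(\Theta'(z))=\Theta(z')+O(\|z\|^{r+1})$, and truncating the
composition adds an error of the same order. Thus
$G_r=S_r\cap S_r^{-1}$ is a definable group. It contains the jet of
$f\times g$, since this map and its inverse preserve the germ of
$\Gamma$.

Let $\gamma_r$ be the jet of $\gamma$. The definable group
$\gamma_r^{-1}G_r\gamma_r$ contains the jet of $\Phi$. Now $\Phi$ is
the product of $EH$ and a commuting formal map with unipotent linear
part, and the latter acts unipotently on truncated polynomials. In this
representation, the first two factors in the decomposition of
Section~\ref{sec:hull} are therefore induced by the linear maps $E$ and
$H$. The compact group attached to the jet of $\Phi$ is induced by
$\TT$. Moreover, monomials in eigencoordinates of $H$ are eigenvectors,
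and $\phi$ is additive. So the matrices $D_\phi(t)$ attached to the jet
are induced by the linear maps $D_\phi(t)$. By Theorem~\ref{thm:hull},
the map $a\oplus b$ belongs to $\gamma_r^{-1}G_r\gamma_r$ for every
$r$.

In other words, every truncation $\Theta_r$ of the formal map
$\Theta=\gamma\circ(a\oplus b)\circ\gamma^{-1}$ lies in $S_r$. The
estimate defining $S_r$, with its real constants, transfers to $\FF$.
Combining it with \eqref{eq:trunc} gives
\[
  \dist(\Theta(z),\Gamma_\FF)\le\|z\|^{r}
  \qquad\text{for all }r\ge1\text{ and }z\in\Gamma_\FF\cap\mm^{2d}.
\]
The right side tends to $0$ in $\FF$ and $\Gamma_\FF$ is closed, so
$\Theta(z)\in\Gamma_\FF$. Take $z=(\alpha(x),h_\FF(\alpha(x)))$ with
$x\in\mm^d$. Then $\Theta(z)=(\alpha(ax),\beta(b\tilde h(x)))$, and its
membership of $\Gamma_\FF$ says that $\tilde h(ax)=b\tilde h(x)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:stable}]
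Use real coordinates in which $H$ is diagonal on both summands. Let
$Q\subseteq\mm^d$ be a box centred at $0$ on which $\tilde h$ is
definable. The matrix $D_\phi(1/2)$ maps $Q\cap(V_\phi)_\FF$ into
itself. Let $y$ be a coordinate on the second summand, belonging to an
eigenvalue $e^\ell$ with $\phi(\ell)<0$. By o-minimality, the supremum
\[
  M=\sup\bigl\{|y(\tilde h(x))|\bigm|x\in Q\cap(V_\phi)_\FF\bigr\}
\]
exists in $\FF$. By Claim~\ref{clm:equiv}, applying $D_\phi(1/2)$ to
$x$ multiplies $y(\tilde h(x))$ by $2^{-\phi(\ell)}>1$. Hence
$2^{-\phi(\ell)}M\le M$, and $M=0$. It follows that $\tilde h$ maps
$Q\cap(V_\phi)_\FF$ into $(W_\phi)_\FF$. The same argument applies to
$\tilde h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:germs}]
Let $\phi_1,\dots,\phi_p$ be weights, with $p\ge0$. By the two claims,
$\tilde h$ restricts to a $\TT$-equivariant germ of a definable
homeomorphism between the extensions to $\FF$ of $\bigcap_iV_{\phi_i}$
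and $\bigcap_iW_{\phi_i}$. By Theorem~\ref{thm:rot}, these real
representations of $\TT$ are isomorphic, so $E$ has the same
eigenvalues on both. For each $\omega$, the matrices $Df(0)$ and
$Dg(0)$ therefore have equally many eigenvalues $\omega e^\ell$ with
$\phi_i(\ell)\ge0$ for all $i$. Lemma~\ref{lem:count}, with $\kappa=0$,
completes the proof.
\end{proof}

\begin{remark}
For holomorphic germs of $(\CC^d,0)$, viewed as real maps,
Theorem~\ref{thm:germs} shows that each eigenvalue of modulus one is a
subanalytic invariant up to complex conjugation. The theorem also
applies to smooth vector fields vanishing at $0$ whose local flows are
subanalytically conjugate. Taking time-$t$ maps for small $t>0$, we see
that their eigenvalues agree up to substitutions
$\ell+i\theta\mapsto q\ell+i\theta$ with $q\in\QQ_{>0}$. Unlike
Theorem~\ref{thm:linear}, our result for germs is proved only in the
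subanalytic category, because it relies on Theorem~\ref{thm:clr}.
\end{remark}

\end{document}
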